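# Logarithmic stability for a rough unknown boundary with a Robin condition, and its failure for Lipschitz boundaries in higher dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study the recovery of a corroded boundary and of its impedance from two electrostatic measurements. The impedance is only assumed to be bounded and nonnegative. We prove uniqueness and continuous dependence for Lipschitz domains in every dimension. The dependence is logarithmic for planar Lipschitz domains, and for $C^{1,\alpha}$ domains in every dimension. For Lipschitz domains in dimension $n\ge3$ logarithmic stability is false: nothing better than a log-log estimate holds, however small the slope of the unknown boundary.

## 1 Introduction

The potential in a partly corroded conductor $\Omega\subset\mathbb R^n$, $n\ge 2$, is modelled by

$$\begin{cases}\Delta u=0&\text{in }\Omega,\\ \partial_\nu u=g&\text{on }\Gamma_A,\\ \partial_\nu u+\gamma u=0&\text{on }\Gamma_I=\partial\Omega\setminus\Gamma_A.\end{cases}\tag{1.1}$$

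A current $g$ is applied on the accessible portion $\Gamma_A$, and the coefficient $\gamma\ge0$ accounts for corrosion on the inaccessible portion $\Gamma_I$. The inverse problem is to find both $\Gamma_I$ and $\gamma$ from the traces on $\Gamma_A$ of the potentials $u,\tilde u$ produced by two independent currents $g\ge0$ and $\tilde g$.

Uniqueness is due to Bacchelli [7] for $C^{2,\alpha}$ boundaries and to Pagani and Pierotti [16] for $C^{1,1}$ boundaries. Sincich [19], following the scheme of Alessandrini, Beretta, Rosset and Vessella [2], obtained

$$d_{\mathcal H}(\overline\Omega_1,\overline\Omega_2)\le C|\log\varepsilon|^{-\eta}\tag{1.2}$$

for $C^{1,\alpha}$ domains and Lipschitz impedances, where $\varepsilon$ is the error in the data. We know of no later improvement.

The single logarithm in (1.2) rests on a polynomial bound for the vanishing rate of solutions at the boundary. For Neumann and Robin conditions, the results of this kind in [1, 11, 12, 20] require a $C^{1,1}$ boundary. Among them, Li [11] allows rough impedances in a qualitative statement. For the recovery of $\gamma$ on a *known* Lipschitz boundary, [20] gives a log-log estimate.

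It is natural to ask whether (1.2) holds in the usual variational setting of (1.1), with Lipschitz domains and bounded impedances. We settle this question in every dimension. For bounded measurable $\gamma\ge0$ we show that:

**i)** uniqueness and uniform continuous dependence hold for Lipschitz domains, for all $n$;

**ii)** (1.2) holds for Lipschitz domains if $n=2$, and for $C^{1,\alpha}$ domains for all $n$;

**iii)** (1.2) fails for Lipschitz domains if $n\ge3$, even with Lipschitz impedances.

As in [2, 20], we keep the supports of the currents at a fixed distance from $\Gamma_I$. The statement in [19] only asks that they lie in $\Gamma_A$. We do not determine the exact modulus of continuity in the full Lipschitz class for $n\ge3$.

The results are stated in Section 2. Section 3 concerns the direct problem. We use the device of [19] of passing to a quotient $\lambda$ of two solutions. In Proposition 3.3 we prove an almost sharp three-spheres inequality at a Robin boundary of small slope. In Proposition 3.4 we deduce that
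$$\int_{\Omega\cap B_\rho(y)}|\nabla\lambda|^2\ge c\rho^K$$
at $C^{1,\alpha}$ boundary points, for every $\alpha>0$.

Section 4 proves i) and ii). In the plane we use stream functions and quasiconformal maps, as Alessandrini and Rondi [3] did for insulating cavities. The main difficulty is that two nearby Lipschitz domains may intersect in a set with long narrow channels. Proposition 4.5 overcomes it by an Agmon-type estimate based on Hardy's inequality (compare [5]).

Section 5 proves iii). We first build a solution of size $\exp(-\rho^{-c})$ in a ball of radius $\rho$ centred on a Lipschitz boundary. The idea of switching repeatedly to faster modes goes back to Pliś [17] and Meshkov [15]; see also [10]. We remove the switching errors by a duality argument of the kind used in quantitative Runge approximation [18]. We then move the boundary along the lines of current by means of an almost invisible wave packet.

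## 2 The main results

### 2.1 Notations and definitions

We write $x=(x',x_n)$. For a finite measure $\mu$ on $\mathbb R^n$ we put
$$\|\mu\|_*=\sup\Big\{\int\varphi\,d\mu:\ \|\varphi\|_{C^{0,1}(\mathbb R^n)}\le1\Big\}.$$
A function $f$ on a boundary is identified with the measure $f\,dS$.

**Definition 2.1.** *A domain $\Omega$ is of Lipschitz class with constants $r_0,M$ if each boundary point can be moved to $0$ by a rigid motion so that $\Omega\cap B_{r_0}=\{x\in B_{r_0}:x_n>h(x')\}$, with $h(0)=0$ and $|\nabla h|\le M$. It is of class $C^{1,\alpha}$ if moreover $\nabla h(0)=0$ and $r_0^\alpha[\nabla h]_{C^\alpha}\le M$.*

### 2.2 Assumptions and a-priori information

**Assumption on the domains.** The domains $\Omega_1,\Omega_2$ are connected, of Lipschitz class with constants $r_0,M$, and of diameter at most $d_0$. They share the open boundary portion $\Gamma_A$. Setting
$$\Sigma=\operatorname{supp}g\cup\operatorname{supp}\tilde g,\qquad U_t=\{x:\operatorname{dist}(x,\Sigma)<tr_0\},$$
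we require $\Omega_1\cap U_1=\Omega_2\cap U_1$ and $\partial\Omega_i\cap U_1\subset\Gamma_A$.

**Assumption on $\gamma$.** Each $\gamma_i$ is measurable, not a.e. zero, and $0\le\gamma_i\le\gamma_0$. We extend it by zero to $\Gamma_A$.

**Assumption on $g$ and $\tilde g$.** We require
$$|g|,|\tilde g|\le E,\qquad g\ge0,\qquad\int g\ge g_0>0,\qquad\inf_{t\in\mathbb R}\|\tilde g-tg\|_*\ge\kappa>0.\tag{2.1}$$
The Hölder, positivity and oscillation conditions of [19] imply (2.1). To see this, test with a bump function when $|t|$ is bounded and with $1$ when $|t|$ is large.

The a-priori data are $n,r_0,M,d_0,\gamma_0,E,g_0,\kappa$, and $\alpha$ when it occurs. In Sections 3 and 4, the positive constants $c,C,K$ depend only on them, unless stated otherwise.

### 2.3 The main results

Let $u_i,\tilde u_i\in H^1(\Omega_i)$ solve (1.1) for $(\Omega_i,\gamma_i)$ with currents $g,\tilde g$. Put $d=d_{\mathcal H}(\overline\Omega_1,\overline\Omega_2)$.

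**Theorem 2.2.** *Under the above assumptions, suppose that $0\le\varepsilon<1/2$ and*
$$\|u_1-u_2\|_{L^2(\Gamma_A)}\le\varepsilon,\qquad\|\tilde u_1-\tilde u_2\|_{L^2(\Gamma_A)}\le\varepsilon.\tag{2.2}$$
*Then*
$$d+\|\gamma_1\,dS_{\partial\Omega_1}-\gamma_2\,dS_{\partial\Omega_2}\|_*\le\omega(\varepsilon),$$
*where $\omega$ depends only on the a-priori data and $\omega(0)=\omega(0^+)=0$. If $n=2$, or if the domains are of class $C^{1,\alpha}$ for some $\alpha\in(0,1]$, one can take*
$$\omega(\varepsilon)=C|\log\varepsilon|^{-\eta},$$
*with $C,\eta>0$ depending only on the a-priori data.*

**Theorem 2.3.** *Let $n\ge3$ and $\mu_*>0$. There are fixed a-priori data, fixed $\Gamma_A,g,\tilde g$, and a number $p>0$ with the following property. For a sequence $\varepsilon\to0$ there are pairs $(\Omega_1,\gamma_1)$, $(\Omega_2,\gamma_2)$ satisfying the above assumptions and (2.2), for which*
$$d\ge(\log|\log\varepsilon|)^{-p}.$$
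*The inaccessible boundaries are $C^\infty$ graphs of slope at most $\mu_*$ over the same hyperplane, and the $\gamma_i$ are uniformly Lipschitz.*

The log-log rate is sharp in a natural class containing these examples; see Remark 5.4.

## 3 The direct problem

Let $\Omega$ be one of our domains and $\delta_\Omega=\operatorname{dist}(\cdot,\partial\Omega)$. We use three standard facts.

**(G)** For $y\in\partial\Omega$ and $r\le d_0$, the ball $B_r(y)$ contains balls of radius $cr$ inside and outside $\Omega$. Any $x,\bar x\in\Omega$ are joined in $\Omega\cap B_{C|x-\bar x|}(x)$ by a path on which $\delta_\Omega\ge c\min(\delta_\Omega(x),\delta_\Omega(\bar x))$ and
$$\int\frac{ds}{\delta_\Omega}\le C\big(1+|\log\delta_\Omega(x)|+|\log\delta_\Omega(\bar x)|\big).$$

**(H)** Solutions of (1.1) with bounded data are bounded. A harmonic $z\in H^1(\Omega)$ satisfies $[z]_{C^\beta(\overline\Omega)}\le C\|\partial_\nu z\|_{L^{n+1}(\partial\Omega)}$ for some $\beta\in(0,1)$. Nonnegative supersolutions of the Robin problem satisfy the weak Harnack inequality up to the boundary.

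These follow from [8, Ch. 8] by flattening and even reflection. The Robin term becomes a sum of bounded first order terms, because $\int_{x_n=0}\gamma u\varphi=-\int_{x_n>0}\gamma(x')\partial_n(u\varphi)$.

**(N)** If $z\in H^1(\Omega)$ is harmonic and $\partial_\nu z\in L^2$, the nontangential maximal function of $\nabla z$ has $L^2$ norm at most $C\|\partial_\nu z\|_{L^2}$. Moreover $\nabla z$ has nontangential limits a.e., with normal component $\partial_\nu z$ [9, 21].

We may assume that $\varepsilon$ is small. Put $w_i=\tilde u_i-t_0u_i$, where $t_0=\int\tilde g/\int g$.

**Lemma 3.1** (A-priori bounds). *We have $\|u_1\|_\infty\ge c$. Divide $g,u_1,u_2$ by this number, keeping their names. Then*
$$c\le u_i\le C,\qquad\|u_i\|_{C^\beta}+\|w_i\|_{C^\beta}\le C.\tag{3.1}$$
*For every ball $B_\rho\subset\Omega_i$, the quotient $\lambda_i=w_i/u_i$ satisfies*
$$\min\Big(\operatorname*{osc}_{B_\rho}\lambda_i,\ \int_{B_\rho}|\nabla\lambda_i|^2\Big)\ge\exp(-C\rho^{-C}).\tag{3.2}$$

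**Proof.** Testing with the negative part gives $u_i\ge0$. Since $\int\gamma_iu_i=\int g$, we have $\|u_i\|_\infty\ge c$. Thus $u_i/\|u_i\|_\infty$ has bounded Neumann data. By (H) it is uniformly Hölder and uniformly positive. By (2.2), $\|u_1\|_\infty$ and $\|u_2\|_\infty$ are then comparable. This proves (3.1) for $u_i$.

We drop the index. The current of $w$ has mean zero, so the energy identity and Poincaré's inequality give $\int|\nabla w|^2+\int\gamma w^2\le C$. Also $\int\gamma w=0$, so $w$ vanishes somewhere. By (H),
$$\|w\|_\infty\le C[w]_{C^\beta}\le C\big(1+\|w\|_\infty^{1-2/(n+1)}\big),$$
which completes the proof of (3.1).

Let $z=w-tu$, where $t$ is a value of $\lambda$. By (2.1) and the energy identity,
$$\kappa\le C(\|\nabla z\|_2+\|z\|_\infty)\le C\|z\|_\infty^{1/2}.$$
Hence $|z|\ge c$ at a point with $\delta_\Omega\ge c$. Apply the interior three-spheres inequality along a path from (G), which takes $C(1+|\log\rho|)$ steps. It gives $\sup_{B_{\rho/2}}|z|\ge\exp(-C\rho^{-C})$. Taking for $t$ the value of $\lambda$ at the centre gives the oscillation bound. The gradient bound follows from the local maximum estimate for equation (3.3) below and Poincaré's inequality. $\square$

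We keep this normalization in Sections 3 and 4. The traces of $u_1-u_2$ and $w_1-w_2$ are $O(\varepsilon)$ in $L^2(\Gamma_A)$. The field $X_i=u_i\nabla w_i-w_i\nabla u_i=u_i^2\nabla\lambda_i$ satisfies
$$\operatorname{div}X_i=0\ \text{ in }\Omega_i,\qquad X_i\cdot\nu=0\ \text{ on }\partial\Omega_i\setminus\Sigma.\tag{3.3}$$

In the next two statements $D=\{x_n>h(x')\}$, with $h(0)=0$ and $|\nabla h|\le\mu_0$. The function $z\in H^1(D\cap B_4)$ is harmonic, and $\partial_\nu z+\gamma z=0$ on $\partial D\cap B_4$ with $0\le\gamma\le1$. For small $b>0$ we put $\varrho(x)=|x-be_n|$.

**Lemma 3.2** (No concentration at the boundary). *Given $b,\sigma>0$, there are $R,\tau_0,\mu_0>0$ such that, for $\tau\ge\tau_0$ and $y\in\partial D$ with $1/4\le\varrho(y)\le2$,*
$$\int_{D\cap B_{5/\tau}(y)}\varrho^{-2\tau}z^2\le\sigma\int_{D\cap B_{R/\tau}(y)}\frac{\varrho^{-2\tau}z^2}{(1+\tau|x-y|)^{n+1}}.$$

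**Proof.** Otherwise there are counterexamples with $R=j$, $\tau\ge j^2$ and $\mu_0=1/j$. Dilate by $\tau$ about $y$, divide the weight by its value at $y$, and normalize the left side to be $1$. Along a subsequence the weights converge locally uniformly to $e^{2\xi\cdot x}$, where $\xi=\lim(be_n-y)/\varrho(y)^2$. Note that $\xi_n>0$.

By Caccioppoli's inequality and Rellich's theorem, the solutions converge in $L^2_{\rm loc}$, up to the boundary, to a nonzero harmonic function in $\{x_n>0\}$ with zero Neumann data. Let $Z$ be its even extension and $F=e^{\xi'\cdot x'}Z$. Then
$$\int_{\mathbb R^n}F^2e^{2\xi_n|x_n|}(1+|x|)^{-n-1}<\infty,\qquad\big((\nabla'-\xi')^2+\partial_n^2\big)F=0.$$
So $F$ is tempered, and its Fourier transform is supported in the sphere of radius $|\xi'|$.

For $\psi\in C_c^\infty(\mathbb R^{n-1})$, the function $x_n\mapsto\int F\psi\,dx'$ therefore has a compactly supported Fourier transform. This transform is also analytic, because of the exponential weight. It must vanish, so $F=0$, a contradiction. $\square$

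**Proposition 3.3** (Three-spheres inequality at the boundary). *For every $\theta\in(0,1/2)$ there are $\mu_0,C>0$, depending only on $n,\theta$, such that*
$$\|z\|_1\le C\|z\|_{1/2}^\theta\|z\|_2^{1-\theta},\qquad\text{where }\|z\|_r=\|z\|_{L^2(D\cap B_r)}.$$

For the Dirichlet condition, a related almost monotonicity property is proved in [14].

**Proof.** Constants here depend on $n$ and $b$. We take $\mu_0\le b/100$. Let $f\in C_c^\infty(D\cap\{1/4<\varrho<2\})$, and put $t=\log\varrho$ and $v=\varrho^{-\tau}f$. In polar coordinates about $be_n$,
$$\varrho^{2-\tau}\Delta f=\big(v_{tt}+\Delta_{S^{n-1}}v+\tau(\tau+n-2)v\big)+(2\tau+n-2)v_t.$$
The two summands are orthogonal in $L^2(\mathbb R\times S^{n-1})$.

Near $\partial D$, the function $x_n-h(x')$ decreases along rays from $be_n$ at a rate at least $cb$. So each point $x$ of the support is within $C\delta_D(x)$ of a zero of $v$ on its own ray. The one-dimensional Hardy inequality gives
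$$\tau^2\int\varrho^{-2\tau}f^2\delta_D^{-2}\le C\int\varrho^{-2\tau}|\Delta f|^2.\tag{3.4}$$

Take $f=\zeta\chi z$. Here $\zeta=\zeta(\varrho)$ equals $1$ for $\frac12-3b\le\varrho\le2-3b$ and is supported in $S=\{\frac12-4b\le\varrho\le2-2b\}$. The cutoff $\chi$ equals $0$ for $\delta_D<1/\tau$ and $1$ for $\delta_D>2/\tau$, with $|\nabla^j\chi|\le C\tau^j$. Set
$$I=\int_{D\cap S\cap\{\delta_D<3/\tau\}}\varrho^{-2\tau}z^2,\qquad J=\int_{D\cap S}\frac{\varrho^{-2\tau}z^2}{(1+\tau\delta_D)^2},$$
$$\mathcal E=(\tfrac12-5b)^{-2\tau}\|z\|_{1/2}^2+(2-4b)^{-2\tau}\|z\|_2^2.$$
By interior estimates on balls of radius $1/(2\tau)$, the right side of (3.4) is at most $C\tau^4(I+\mathcal E)$. Hence $J\le C(I+\mathcal E)$.

Now integrate Lemma 3.2 against $\tau^{n-1}dS(y)$, over the points $y$ within $5/\tau$ of $S$. Since
$$\int_{\partial D}\tau^{n-1}(1+\tau|x-y|)^{-n-1}dS(y)\le C(1+\tau\delta_D(x))^{-2},$$
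we get $I\le C\sigma(J+\mathcal E)$ for large $\tau$. Choosing $\sigma$ small yields $J\le C\mathcal E$. Therefore
$$\|z\|_1^2\le\|z\|_{1/2}^2+C\tau^2(1+b)^{2\tau}\mathcal E\qquad(\tau\ge\tau_0).$$
Given $b'\in(0,1)$, a small enough $b$ thus gives
$$\|z\|_1\le C(2+b')^\tau\|z\|_{1/2}+C(2-b')^{-\tau}\|z\|_2.$$
Choose $\tau=\big(C'+\log(\|z\|_2/\|z\|_1)\big)/\log(2-b')$, with $C'$ large, to absorb the last term. This proves the inequality with $\theta=\log(2-b')/\log(4-b'^2)$, which tends to $1/2$ as $b'\to0$. $\square$

**Proposition 3.4** (Finite order of vanishing). *If $\Omega_i$ is of class $C^{1,\alpha}$ and $y\in\partial\Omega_i\setminus U_1$, then*
$$\int_{\Omega_i\cap B_\rho(y)}|\nabla\lambda_i|^2\ge c\rho^K\qquad(0<\rho<c).$$

**Proof.** We drop the index, take $y=0$, and subtract a constant so that $\lambda(0)=0$. Put $\alpha'=\min(\alpha,\beta)$.

Proposition 3.3 applies to $z=u\lambda$ at all small scales. Hence $m(r)=\log(\|z\|_{2r}/\|z\|_r)$ satisfies $\theta m(r/2)\le(1-\theta)m(r)+C$. At a fixed initial scale, $m$ is bounded and $\|z\|_r\ge c$, by Lemma 3.1. Taking $\theta$ close to $1/2$ and iterating, we find
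$$\|z\|_r\ge\exp(-Cr^{-\alpha'/2}).\tag{3.5}$$

Flatten the boundary and reflect evenly. Then $\operatorname{div}(A\nabla\lambda)=0$ near $0$, with $|A-I|\le C|x|^{\alpha'}$. Put
$$H(r)=r^{1-n}\int_{\partial B_r}\lambda^2,\qquad\mathcal D(r)=r^{2-n}\int_{B_r}|\nabla\lambda|^2,\qquad\mathcal F=\mathcal D/H.$$
Since $\lambda(0)=0$, local boundedness and Poincaré's inequality give
$$\sup_{B_r}\lambda^2\le C\mathcal D(2r).\tag{3.6}$$

The energy $e(r)=\int_{B_r}A\nabla\lambda\cdot\nabla\lambda$ satisfies $e^2\le Ce'\int_{\partial B_r}\lambda^2$, by the divergence theorem. That is, $\mathcal F\le Cre'/e$. By (3.5) and (3.6), every small dyadic interval contains a radius $r_*$ with
$$\mathcal F(r_*)\le\Lambda_*:=Cr_*^{-\alpha'/2}.$$

Suppose now that $\mathcal F(r)\le\Lambda$, with $\Lambda\ge2$ and $r$ small, and let $r(1-1/\Lambda)\le r'\le r$. Let $v$ be the harmonic function equal to $\lambda$ on $\partial B_r$. We use subscripts for the quantities associated with $v$ and $\lambda-v$. Dirichlet's principle and Almgren's monotonicity formula give $\mathcal F_v(r')\le\Lambda$ and $H_v(r')\ge H(r)/16$. The energy estimate and integration along radii give
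$$\mathcal D_{\lambda-v}(r)\le Cr^{2\alpha'}\Lambda H(r),\qquad H_{\lambda-v}(r')\le C\Lambda^{-1}\mathcal D_{\lambda-v}(r)\le Cr^{2\alpha'}H(r).$$
Consequently
$$H(r')\ge H(r)/32,\qquad\mathcal F(r')\le\Lambda(1+Cr^{\alpha'}).$$

Iterate this on the radii $r_j=r_*(1-1/(2\Lambda_*))^j$. We have $\sum r_j^{\alpha'}\le C\Lambda_*r_*^{\alpha'}\le Cr_*^{\alpha'/2}$. If the dyadic interval is fixed small enough, the bound on $\mathcal F(r_j)$ never exceeds $2\Lambda_*$. Thus $H(r_j)\ge32^{-j}H(r_*)\ge cr_j^K$, and (3.6) concludes the proof. $\square$

## 4 The inverse problem

Put $G=\Omega_1\cap\Omega_2$, $\delta_i=\delta_{\Omega_i}$ and $\delta=\min(\delta_1,\delta_2)$. By (G), $d_{\mathcal H}(\partial\Omega_1,\partial\Omega_2)\le Cd$. Also, one of the sets $\Omega_1\setminus\overline\Omega_2$, $\Omega_2\setminus\overline\Omega_1$ contains a ball of radius $cd$.

Fix a small $c_0>0$ and let $\mathcal B=\{x\in G\cap U_{1/3}:\delta(x)\ge c_0\}$. Define
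$$k(x)=\inf\int\frac{ds}{\delta},$$
where the infimum is over paths in $G$ from $\mathcal B$ to $x$. We put $k(x)=\infty$ if there is no such path. Where $k$ is finite, $|\nabla k|\le1/\delta$ and $\delta\ge ce^{-k}$. By (G),
$$k(x)\le C(1+|\log\delta_1(x)|)\quad\text{if }x\in\Omega_1\text{ and either }\delta_1(x)\ge Cd\text{ or }x\in U_{1/4}.\tag{4.1}$$

**Lemma 4.1** (Continuation from Cauchy data). *Let $T_*=c\log|\log\varepsilon|$, with $c$ small. Then on $\{k\le T_*\}$,*
$$|u_1-u_2|+|w_1-w_2|+|\nabla u_1-\nabla u_2|+|X_1-X_2|\le e^{-T_*}.$$

**Proof.** Let $z$ be $u_1-u_2$ or $w_1-w_2$. On $\partial\Omega_1\cap U_1$ its Neumann data vanish. Its trace there is locally $O(\varepsilon^{1/2})$ in $H^{1/2}$, by (N) and interpolation. The interior Hölder stability of the Cauchy problem [4, Theorem 1.7] gives $|z|\le C\varepsilon^c$ within $c_0/2$ of $\mathcal B$.

A chain of $C(1+k)$ three-spheres inequalities then gives
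$$|z|+\delta|\nabla z|\le C\exp(-c|\log\varepsilon|e^{-Ck}).$$
Since $\delta\ge ce^{-k}$ and $|\nabla u_i|+|\nabla w_i|\le C/\delta$, the claim follows. $\square$

Let $V_r$ be the union of the components of $G\cap\{\delta>r\}$ that meet $U_{1/4}$. Put
$$e_i(r)=\frac1r\int_{(\Omega_i\setminus U_{1/4})\cap\{r<\delta_i<2r\}}|X_i\cdot\nabla\delta_i|.$$

**Lemma 4.2** (Energy between the boundaries). *For small $r$,*
$$\int_{(\Omega_1\setminus\Omega_2)\cap\{\delta_1>2r\}}|\nabla\lambda_1|^2\le C\Big(e_1(r)+e_2(r)+\sup_{V_r}|X_1-X_2|\Big).$$

**Proof.** Let $\chi(t)=\min(1,(t-1)_+)$ and $\varphi=\chi(\delta_1/r)-\chi(\delta/r)1_{V_r}$. This function is Lipschitz, nonnegative and compactly supported in $\Omega_1$. It vanishes in $U_{1/4}$ and equals $1$ on the domain of integration. Testing (3.3) with $\varphi\lambda_1$ gives
$$\int\varphi|\nabla\lambda_1|^2\le C\int|X_1\cdot\nabla\varphi|.$$
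Where the term $\nabla\delta_2$ occurs, write $X_1=X_2+(X_1-X_2)$. The layers $\{r<\delta_i<2r\}$ have volume at most $Cr$, and the claim follows. $\square$

**Proposition 4.3** (Lipschitz domains). *We have $d\to0$ as $\varepsilon\to0$, uniformly for fixed a-priori data.*

**Proof.** Suppose that $\varepsilon\to0$ and $d\ge d_*>0$ along a sequence. After translations and passage to a subsequence, the sets $\Sigma$ converge in the Hausdorff metric. The domains converge, uniformly in local graph coordinates, to distinct connected Lipschitz domains.

By (3.1), the functions $u_i,w_i$ converge uniformly and their gradients converge weakly in $L^2$. The limits are harmonic and satisfy (3.1)–(3.3). Their Neumann data are bounded, because the inequality $|\int\nabla z\cdot\nabla\varphi|\le C\int_{\partial\Omega}|\varphi|$ passes to the limit with a larger $C$.

By Lemma 4.1 and (4.1), the limits satisfy $u_1=u_2$ and $w_1=w_2$ in $G\cap U_{1/4}$. By analyticity they agree in every $V_r$.

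At a.e. boundary point, $\nabla\delta_i\to-\nu$ nontangentially. So (N), (3.3) and dominated convergence give $e_i(r)\to0$. The proof of Lemma 4.2 applies to the limits, and shows that $\nabla\lambda_1=0$ on $\Omega_1\setminus\overline\Omega_2$. By (3.2) this open set is empty. Exchanging the indices gives $\Omega_1=\Omega_2$, a contradiction. $\square$

From now on we may assume that $d$ is smaller than any constant fixed by the a-priori data.

**Proposition 4.4** ($C^{1,\alpha}$ domains). *If the domains are of class $C^{1,\alpha}$, then $d\le Ce^{-cT_*}$.*

**Proof.** At a small fixed scale both domains lie above graphs of slope at most $1/10$. Since $d$ is small, the two vertical directions make an angle less than $1/4$. So, locally, both domains lie above graphs of slope at most $1$ in a common direction $e$.

Moving along $e$ and using (4.1), we get $k\le C(1+|\log\delta|)$ throughout $G$. Hence $V_r\subset\{k\le T_*\}$ for $r=e^{-cT_*}$.

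The coefficient $u_i^2$ in (3.3) is Hölder continuous. By the Schauder estimate for the conormal problem [13], $X_i$ is uniformly Hölder up to the boundary outside $U_{1/8}$. For a.e. $x$ we have $\nabla\delta_i(x)=-\nu(y)$, where $y$ is the nearest boundary point. Therefore $e_i(r)\le Cr^c$. Lemmas 4.1 and 4.2, and the boundedness of $\nabla\lambda_1$ outside $U_1$, give
$$\int_{\Omega_1\setminus\Omega_2}|\nabla\lambda_1|^2\le Ce^{-cT_*}.$$

After exchanging indices if necessary, take $y\in\overline\Omega_1$ with $\operatorname{dist}(y,\Omega_2)=d>0$. Moving $y$ along $-e$ does not decrease this distance, so we may take $y\in\partial\Omega_1\setminus U_1$. Since $\Omega_1\cap B_d(y)\subset\Omega_1\setminus\Omega_2$, Proposition 3.4 yields $cd^K\le Ce^{-cT_*}$. $\square$

**Proposition 4.5** (Planar Lipschitz domains). *If $n=2$, then $d\le Ce^{-cT_*}$.*

**Proof.** Let $\mathcal N_t$ be the $t$-neighbourhood of $\partial\Omega_1\setminus U_{1/8}$. Fix $\rho_0\ll c_0$, and assume $d\ll\rho_0$.

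By (3.3), in each boundary chart away from $\Sigma$ there is a unique function $v_i$ with
$$\nabla v_i=(X_i1_{\Omega_i})^\perp,\qquad v_i=0\ \text{ outside }\Omega_i.$$
These functions agree on overlaps and define $v_i$ on $\mathcal N_{C\rho_0}$. In $\Omega_i$ we have $\operatorname{div}(u_i^{-2}\nabla v_i)=0$. After decreasing $\beta$, the $v_i$ are bounded in $C^\beta$. For every disc $B_\rho(x)\subset\Omega_i\cap\mathcal N_{\rho_0}$ and both signs,
$$\sup_{B_\rho(x)}\pm(v_i-v_i(x))\ge c\rho^K,\qquad\int_{B_\rho(x)}|\nabla v_i|^2\ge c\rho^K.\tag{4.2}$$

Indeed, after bi-Lipschitz flattening and Schwarz reflection, $\lambda_i+\mathrm iv_i$ is a bounded quasiregular map of a disc. It is therefore a bounded holomorphic function composed with a uniformly bi-Hölder homeomorphism of the disc, by the theorems of Stoïlow and Mori [6]. By (3.2), its oscillation on a fixed interior disc is at least $c$. Hadamard's three-circles theorem and the Borel–Carathéodory inequality give the first bound in (4.2). The second follows as in Lemma 3.1.

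With a large constant $C_*$ and a small constant $\vartheta$, put
$$T=T_*/C_*,\qquad s=e^{-\vartheta T/2},\qquad\tau=Cs^\beta.$$
Let $Q$ be a component of $\mathcal N_{\rho_0}$, and let $Q'=Q\cap\mathcal N_{\rho_0/2}$.

*Step 1. There is a constant $m$ such that*
$$|v_1-v_2-m|\le s\quad\text{on }Q\cap\{k<T_*\}.\tag{4.3}$$
From a point of this set, follow an almost minimizing path towards $\mathcal B$ until it leaves $Q$. At the exit point either $\delta_1=\rho_0$, or we are in $U_{1/4}$ and can continue along a cone until $\delta_1=\rho_0$. All points obtained in this way are joined to one another in $\Omega_1\cap\mathcal N_{C\rho_0}\cap\{\delta_1\ge c\rho_0\}$ by paths of bounded length. By Lemma 4.1, $v_1-v_2$ varies by at most $CT_*e^{-T_*}\le s$ along all these paths.

*Step 2. Let $I$ be the closed interval with endpoints $0$ and $m$, and let $z=(\operatorname{dist}(v_1,I)-\tau)_+$. Then*
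$$\int_{Q'\cap\{k\ge T\}}|\nabla z|^2\le Cs^2.\tag{4.4}$$
The function $z$ is a subsolution in $Q\cap\Omega_1$. It vanishes where $\delta_1\le s$. By (4.3), it also vanishes where $\delta\le s$ and $k\le2T$.

Let $\zeta$ be a cutoff supported in $Q$ and equal to $1$ on $Q'$. By (4.1), $k\le C|\log s|$ on the set where $z\nabla\zeta\ne0$. The weight $e^{\vartheta\min(k,T)}$ is Lipschitz in the plane. For $f=\zeta ze^{\vartheta\min(k,T)}$ and small $\vartheta$, Caccioppoli's inequality gives
$$\int|\nabla f|^2\le Cs^{-2}+C\vartheta^2\int_{\{k<T\}}\frac{f^2}{\delta^2}.\tag{4.5}$$

Let $q=\min\big(1,(e^{-\vartheta(k-T)}-e^{-\vartheta T})_+\big)$. Then $q\ge1/2$ for $k\le T$, $q=0$ for $k\ge2T$, and $\delta|\nabla q|\le\vartheta(q+e^{-\vartheta T})$. Hardy's inequality holds in $G$, because it holds in each $\Omega_i$ and $\delta^{-2}\le\delta_1^{-2}+\delta_2^{-2}$. Applied to $fq$, it gives
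$$\int\frac{f^2q^2}{\delta^2}\le C\int|\nabla f|^2+C\vartheta^2\int\frac{f^2q^2}{\delta^2}+C\int_{Q\cap\{k\le2T\}}\frac{z^2}{\delta^2}.$$
The last term is at most $Cs^{-2}$. For small $\vartheta$, this and (4.5) give $\int|\nabla f|^2\le Cs^{-2}$. On $Q'\cap\{k\ge T\}$ we have $f=s^{-2}z$, which proves (4.4).

By (4.2), (4.4) and Hölder continuity, there is a small $c_1>0$ with the following property.

**(V)** *If $B=B_{s^{c_1}}(x)\subset Q'$ and $\operatorname{dist}(v_1(x),I)\ge s^{c_1}$, then $k<T$ somewhere in $B$.*

Indeed, $|\nabla z|=|\nabla v_1|$ on a disc in $\Omega_1$ of radius $cs^{c_1/\beta}$ about $x$, and this disc carries more energy than (4.4) allows. The same property holds for $v_2$, with $-m$ in place of $m$.

*Step 3. We have $|m|\le s^{c_2}$ for a small $c_2>0$.*

If $Q$ contains a point of $\partial\Omega_1\cap U_{1/4}$, this follows from (4.1) and (4.3), since $v_1=v_2=0$ there. Otherwise $Q$ is a neighbourhood of a whole boundary curve $\mathcal C_1$ of $\Omega_1$. Distinct boundary curves of $\Omega_2$ are at distance at least $c$. So $Q\cap\partial\Omega_2$ is a single curve $\mathcal C_2$, lying within $Cd$ of $\mathcal C_1$.

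Take a point of $\Omega_1\cap Q$ with $\delta_1=\rho_0/4$, and join it by a segment to a nearest point of $\mathcal C_1\cup\mathcal C_2$. Exchanging indices if necessary, we may assume that the endpoint lies on $\mathcal C_2$. At distance $s$ from the endpoint, $k\le C+|\log s|$. By (4.3), the closed set
$$\mathcal S=\{y\in\mathcal C_2:|v_1(y)-m|\le\tau\}$$
is nonempty.

Suppose that $m>s^{c_2}$; the other sign is symmetric. Let $y\in\mathcal C_2$ satisfy $v_1(y)\ge m-2\tau$. Put $\rho=c'm^{1/\beta}$. By Hölder continuity, $B_{A\rho}(y)\subset\Omega_1\cap Q'$, where $A$ is as large as we wish if $c'$ is small.

By (4.2), $v_1\ge m-2\tau+c\rho^K$ somewhere in $B_\rho(y)$. If $c_2$ is small, (V) provides $x\in B_{2\rho}(y)$ with $k(x)<T$. In particular $\delta(x)\ge ce^{-T}$. Using (G) for $\Omega_2$, join $x$ to a point $y'$ with $|y'-y|\le s$ and $\delta_2(y')\ge cs$. The path stays in $B_{A\rho/2}(y)$, where $\delta=\delta_2$. Hence $k(y')\le CT<T_*$, which fixes the choice of $C_*$. Now (4.3) gives $y\in\mathcal S$.

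Thus $\mathcal S$ is also open, and so $\mathcal S=\mathcal C_2$. On the boundary of $\mathcal R=Q\cap\Omega_1\setminus\overline\Omega_2$, the function $v_1$ therefore takes values in $\{0\}\cup[m-\tau,m+\tau]$. By (G), $\mathcal R$ contains a disc of radius $c\rho$. By (4.2) and Sard's theorem, $v_1$ attains in $\mathcal R$ a regular value outside that set. The corresponding level set is compact, so it contains a closed curve. Along this curve $\lambda_1$ is strictly monotone, which is impossible.

*Step 4.* Say that $\Omega_1\setminus\overline\Omega_2$ contains a disc of radius $cd$. This disc lies in some $Q'$, and $k=\infty$ on it. By (4.2), $|v_1|\ge cd^K$ somewhere in the concentric disc of half the radius. Step 3 and (V) force $d\le Cs^c$. $\square$

**Proof of Theorem 2.2.** The estimates for $d$ are Propositions 4.3–4.5, since $e^{-cT_*}$ is a negative power of $|\log\varepsilon|$.

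To compare the impedances, it suffices to use test functions $\varphi$ vanishing on $U_{1/2}$, because $\gamma_i=0$ in $U_1$. For these,
$$\int_{\partial\Omega_i}\gamma_i\varphi=-\int_{\Omega_i}\nabla u_i\cdot\nabla(\varphi/u_i).$$
Put $r=Cd+e^{-cT_*}$. On $\Omega_1\cap\{\delta_1>r\}$ the two integrands differ by $O(e^{-T_*})$, by (4.1) and Lemma 4.1. The rest of $\Omega_i$ lies in $\{\delta_i\le Cr\}$ and contributes $O(r)$, by (N). So the $\|\cdot\|_*$ distance is at most $Cr$. $\square$

## 5 Failure of logarithmic stability

Let $n\ge3$. The words odd and even refer to the reflection $x_1\mapsto-x_1$.

### 5.1 A rapidly decaying solution

Fix a small $\mu>0$. We shall choose a large $L$, then a large $N_0$, and finally let the even integer $J$ tend to infinity. In this subsection $c$ and $C$ do not depend on $L,N_0,J$. Put $\rho_j=L^{-j}$ and
$$\Omega_1=\{|x|<20,\ x_n>-\mu|x|\,\pi(|x|)\},\qquad\Gamma_A=\partial\Omega_1\cap\{|x|>18\}.$$

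The smooth profile $\pi(r)\in[0,1]$ vanishes for $r\ge2$. It is locally constant outside the intervals $(\rho_j,2\rho_j)$, $0\le j<J$. As $r$ decreases through the $j$-th interval, $\pi$ passes from $0$ to $1$ if $j$ is even, and from $1$ to $0$ if $j$ is odd. We use two fixed functions of $r/\rho_j$ for these transitions, both zero on $[1.4,1.6]$.

Thus $\Gamma_I$ is a smooth graph of slope $O(\mu)$, flat for $|x|\le\rho_{J-1}$. Between the transitions, the domain alternates between the half-space and the wider cone $\{x_n>-\mu|x|\}$.

Fix $\phi\in C_c^\infty(1,2)$ with $0\le\phi\le1$ and $\phi=1$ on $[1.4,1.6]$. Let $\phi_*$ equal $1$ on $[0,1.6]$ and $\phi$ beyond. Put
$$\gamma^0=\sum_{j<J}\rho_j^2\phi(|x|/\rho_j)+\rho_J^2\phi_*(|x|/\rho_J),\qquad\mathfrak a(z,\varphi)=\int_{\Omega_1}\nabla z\cdot\nabla\varphi+\int_{\Gamma_I}\gamma^0z\varphi.$$
For odd $z$, Poincaré's inequality on each spherical cap gives
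$$\int z^2|x|^{-2}\le C\int|\nabla z|^2\tag{5.1}$$
over the part of the domain in any shell centred at $0$.

*At scale $j$* means in the variable $x/\rho_j$. For $j<J$, the *$j$-th model* consists of the domain and Robin coefficient seen in $1\le|x|\le2$ at scale $j$, continued on both sides as cones with zero coefficient. The $J$-th model is the half-space with coefficient $\rho_J^3\phi_*$. Norms over shells and balls are taken over their intersection with the domain. We write $[V]_r=\|V(r\,\cdot)\|_{H^1(1<|x|<2)}$.

**Lemma 5.1** (Building blocks). *There are $\sigma\in(0,1/10)$ and $Q>1$ with the following property. For all large $N_0$ there are numbers $N_j$, $j\ge-1$, with $\frac12\le N_j/N_{j-1}\le2$ and $N_j\ge cN_0Q^j$, and odd solutions $V_j$ of the $j$-th model, such that $\|V_j\|_{L^2(1/2<|x|<3)}=1$ and*
$$[V_j]_r\le e^{CN_j}r^{(1-2\sigma)N_{j-1}}\quad(r\ge1),\qquad[V_j]_r\le e^{CN_j}r^{N_j}\quad(r\le1).\tag{5.2}$$

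**Proof.** In a conical shell, a Neumann solution has an expansion
$$\sum_l(a_lr^{\nu_l}+b_lr^{2-n-\nu_l})Y_l.\tag{5.3}$$
Here the $Y_l$ are orthonormal Neumann eigenfunctions of the cap, with eigenvalues $\nu_l(\nu_l+n-2)$. On a shell of fixed ratio, the $L^2$ angle between $r^\nu$ and $r^{2-n-\nu}$ is bounded below, uniformly in $\nu\ge0$. So the squared $L^2$ norm of (5.3) is comparable to the sum of the squared norms of its monomials.

Let $H\ne0$ be a finite sum of odd growing modes of the outer cone. Cut it off near $|x|=2$, and correct the error by a function of finite energy, using (5.1) and the Lax–Milgram theorem. This gives a nonzero solution $V$ of the model, linear in $H$, whose growing part in $|x|>2$ is $H$. For $j<J$, only the powers $r^{\nu_l}$ occur in $|x|<1$. By (5.3) and Caccioppoli's inequality, (5.2) then follows if the exponents of $H$ are at most $(1-2\sigma)N_{j-1}$ and the inner exponents are at least $N_j$.

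*Odd $j$.* The outer cap has larger area than the inner hemisphere. By Weyl's law for odd eigenfunctions, there is $q\in(1,2)$ such that, for large $t$, there are more outer exponents $\le t$ than inner exponents $<qt$. Hence some $H\ne0$ with exponents $\le t$ produces no inner exponent below $qt$. We take $t=(1-2\sigma)N_{j-1}$ and $N_j=qt$.

*Even $j$.* The outer cone is flat. Take $H=\operatorname{Re}(x_1+\mathrm ix_2)^m$, where $m$ is odd and
$$(1-3\sigma)N_{j-1}+n\le m\le(1-2\sigma)N_{j-1}.$$
By rotational symmetry, $V$ depends on the polar angle $\varphi$ of $(x_1,x_2)$ only through a factor $\cos m\varphi$. So its inner exponents satisfy $\nu(\nu+n-2)\ge m^2$, and hence $\nu\ge m-n$. We take $N_j=(1-3\sigma)N_{j-1}$.

For $j=J$ the inner coefficient is a constant $\varkappa\in[0,1]$. A harmonic function with $\partial_nz=\varkappa z$ on $\{x_n=0\}$ extends harmonically by
$$z(x',-t)=z(x',t)-2\varkappa\int_0^te^{-\varkappa(t-s)}z(x',s)\,ds.\tag{5.4}$$
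By Caccioppoli's inequality and (5.1), the extension of the normalized $V$ is bounded in $B_{1/2}$. Its angular dependence makes it vanish to order $m$ at $0$. This gives the inner bound in (5.2).

Finally, choose $\sigma$ so small that $Q^2:=q(1-2\sigma)(1-3\sigma)>1$. $\square$

At scale $j$, let $A=\{1/2<|x|<8\}$ and $A'=\{1/4<|x|<16\}$.

**Lemma 5.2** (Removing an error by boundary data). *At scale $j$ there is a closed set $E_j\subset\partial\Omega_1\cap\{1.4<|x|<1.6\}$, on which $|V_j|\ge e^{-CN_j}$, with the following property. Let $F$ be an odd functional of norm at most $1$ on $H^1(A)$, and let $0<s<1$. Then there are an odd Lipschitz function $f$ supported in $E_j$ and an odd function $Z$ such that*
$$\mathfrak a(Z,\cdot)=F+f,\qquad\|Z\|_{H^1(B_{8/L})}\le s,\qquad\|f\|_{C^{0,1}}+\|\nabla Z\|_{L^2}\le e^{CN_j}s^{-C\vartheta}.$$
*Here $\vartheta=1/\log L$ if $j<J$, and $\vartheta=1$ if $j=J$.*

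**Proof.** Let $\Pi$ be the flat boundary disc of radius $1/50$ centred at $1.5e_1$. For a solution $z$ in $A'$ put $I_1=\|z\|_{H^1(A)}$ and $I_2=\|z\|_{L^2(A')}$. If $S\subset\Pi$ and $|S|\ge|\Pi|/2$, then
$$I_1\le C\big(\sup_S|z|\big)^\theta I_2^{1-\theta}\tag{5.5}$$
for a fixed $\theta\in(0,1)$.

To see this, note that $z$ extends harmonically across a neighbourhood of $\Pi$ by (5.4). Vessella's theorem [22] says that a function with $|\partial^az|\le M_0|a|!\,C^{|a|}$ near a disc satisfies $\sup|z|\le C'(\sup_S|z|)^\theta M_0^{1-\theta}$ on the disc, for any subset $S$ of fixed positive measure. Thus the Cauchy data on $\Pi$ are small. The Cauchy estimate of [4] and the three-spheres inequality for the extension give smallness in a ball centred on $\Pi$. Finitely many applications of Proposition 3.3 and of the interior three-spheres inequality, followed by Caccioppoli's inequality, give (5.5).

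Apply (5.5) to $V_j$. For a large $C_1$, it shows that $S=\{x\in\Pi:|V_j|\ge2e^{-C_1N_j}\}$ has measure at least $|\Pi|/2$. Let $E_j$ be the closed $e^{-C_2N_j}$-neighbourhood in $\{x_n=0\}$ of $S$ and of its mirror image. Since $|\nabla V_j|\le e^{CN_j}$ there, $|V_j|\ge e^{-C_1N_j}$ on $E_j$ for large $C_2$.

Let $\mathcal K$ be the unit ball of odd Lipschitz functions supported in $E_j$, and put $|z|_{\mathcal K}=\sup_{f\in\mathcal K}\int fz$. For an odd solution $z$ let $t=\sup_S|z|$. Testing with a pair of tent functions of radius $ce^{-C_2N_j}t/I_2$ gives $|z|_{\mathcal K}\ge e^{-CN_j}t^{n+1}I_2^{-n}$. Hence, with a smaller $\theta$,
$$I_1\le e^{CN_j}|z|_{\mathcal K}^\theta I_2^{1-\theta}.\tag{5.6}$$

Now let $\mathfrak a(z,\cdot)=\Psi$, where $\Psi$ is an odd functional of norm $1$ on $H^1(B_{8/L})$. By (5.1), $\|\nabla z\|_2+I_1+I_2\le C$. We claim that
$$I_1^{1+C\vartheta}\le e^{CN_j}|z|_{\mathcal K}.\tag{5.7}$$
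For $j=J$ this follows directly from (5.6).

Let $j<J$. Testing with a cutoff of $z$ gives $\|\nabla z\|_{L^2(|x|>8)}\le CI_1$. By (5.3), on $8/L\le r\le1/2$ the quantity $\|z\|_{L^2(r<|x|<2r)}$ is comparable to a logarithmically convex function of $\log r$. It is at most $C$ at $r=8/L$ and at most $I_1$ at $r=1/2$. So it is at most $CI_1^{1-C\vartheta}$ at $r=1/4$. Thus $I_2\le CI_1^{1-C\vartheta}$, and (5.6) gives (5.7).

It follows that $I_1\le s+\Lambda|z|_{\mathcal K}$, with $\Lambda=e^{CN_j}s^{-C\vartheta}$. The solutions $Z$ corresponding to $f\in\Lambda\mathcal K$ form a compact convex subset of $H^1(B_{8/L})$. If this set missed the closed ball of radius $s$, a separating functional $\Psi$ would satisfy
$$s<\Psi(Z)=F(z)+\int fz\qquad\text{for all }f\in\Lambda\mathcal K.$$
This would give $s<I_1-\Lambda|z|_{\mathcal K}$, a contradiction. The bound for $\nabla Z$ is the energy estimate. $\square$

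On the hemisphere $\partial\Omega_1\cap\{|x|=20\}$ put $g=1$ and $\tilde g=\partial_\nu V_0$. Elsewhere put $g=\tilde g=0$. These currents do not depend on $J$. Since $\tilde g$ is odd and nonzero, they satisfy (2.1). Set
$$N=N_J,\qquad K=N/L,\qquad\ell=\rho_J/N,\qquad y=x/\ell,\qquad\varkappa=\rho_J^2\ell,$$
$$P(y)=\sinh y_1\,(\cos y_n+\varkappa\sin y_n).$$
The function $P$ is harmonic, and $\partial_nP=\varkappa P$ on $\{y_n=0\}$.

**Proposition 5.3.** *For large $L$ and $N_0$ there is an even, uniformly Lipschitz $\gamma_1$, with $\gamma^0/2\le\gamma_1\le2\gamma^0$ and $\gamma_1=\rho_J^2$ for $|x|<\rho_J$, that has the following property. The odd solution $w$ of (1.1) with current $\tilde g$, extended by (5.4), satisfies*
$$\|w/a-P\|_{C^k(|y|<4K)}=O(e^{-N})$$
*for some $a\in(0,1)$ and every fixed $k$, as $J\to\infty$.*

**Proof.** Put $a_0=1$ and $a_{j+1}=a_jL^{-(1-\sigma)N_j}$. Let $\chi_j$ be radial cutoffs equal to $1$ for $8\rho_{j+1}\le|x|\le\rho_{j-1}/2$, and to $0$ for $|x|\le4\rho_{j+1}$ and for $|x|\ge\rho_{j-1}$. We omit the outer cut when $j=0$ and the inner cut when $j=J$. Then $V=\sum a_j\chi_jV_j(\cdot/\rho_j)$ satisfies
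$$\mathfrak a(V,\cdot)=\tilde g-\sum_jF_j.$$
Here $F_j$ is a functional on $H^1(A)$ at scale $j$, produced by cutting off $V_{j-1}$ and $V_{j+1}$. By (5.2), for large $L$,
$$\|F_j\|\le e^{CN_j}\big(a_{j-1}L^{-N_{j-1}}+a_{j+1}L^{(1-2\sigma)N_j}\big)\le a_jL^{-\sigma N_j/3},$$
where terms with an index out of range are omitted.

Start with $R_0=0$. Suppose that $j<J$ and that $R_j$ is a functional obeying the same bound as $F_j$. Apply Lemma 5.2 to a multiple of $F_j+R_j$, with $s=L^{-2N_j}$. The key point is that $s^{-C\vartheta}=e^{2CN_j}$ does not depend on $L$. We obtain $f_j,Z_j$ with $\mathfrak a(Z_j,\cdot)=F_j+R_j+f_j$ and
$$\|f_j\|_{C^{0,1}}+\|\nabla Z_j\|_2\le a_jL^{-\sigma N_j/9}\quad\text{at scale }j.\tag{5.8}$$

Let $\psi_j$ be the inner cutoff used in $\chi_j$. Define $R_{j+1}$ by
$$\mathfrak a(\psi_jZ_j,\cdot)=F_j+R_j+f_j-R_{j+1}.$$
At scale $j+1$ it is a functional on $H^1(A)$, and
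$$\|R_{j+1}\|\le CL^na_jL^{-2N_j}\le a_{j+1}L^{-\sigma N_{j+1}/3}.$$
So the induction continues up to $j=J$.

At scale $J$ put $a=a_JL^{-\sigma N/8}$. Let $\chi$ be a radial cutoff equal to $1$ on $B_{1/2}$ and supported in $B_1$. The functional $F'=-\mathfrak a(a\chi P,\cdot)$ has norm at most $ae^{3N}$ on $H^1(A)$. Apply Lemma 5.2 to a multiple of $F_J+R_J+F'$, with $s=e^{-6N}$. This gives $f_J,Z_J$ satisfying (5.8) and $\|Z_J\|_{H^1(B_{8/L})}\le2ae^{-3N}$. The function
$$w=V+a\chi P+\sum_{j<J}\psi_jZ_j+Z_J$$
satisfies $\mathfrak a(w,\cdot)=\tilde g+\sum f_j$.

Near $E_j$, at scale $j$, we have $w=a_jV_j+\sum_{i\ge j}Z_i$. By (5.1), (5.8) and boundary regularity, the last sum has $C^1$ norm at most $Ca_jL^{-\sigma N_j/9}$ there. So $|w|\ge a_je^{-CN_j}$ on $E_j$. Taking first $L$ and then $N_0$ large, we get
$$\|f_j/w\|_{C^{0,1}}\le e^{-N_j}\le\rho_j^3/2\quad\text{at scale }j.$$
At this scale the coefficient $\gamma^0$ equals $\rho_j^3$ on $E_j$. Hence $\gamma_1=\gamma^0-\sum f_j/w$ has the stated properties, and $w$ solves (1.1) with this coefficient.

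In $B_{8/L}$ at scale $J$, that is for $|y|<8K$, we have $w-aP=a_JV_J+Z_J$. By (5.2), its $L^2$ norm at that scale is $O(ae^{-3N})$. Formula (5.4) and interior estimates finish the proof. $\square$

### 5.2 Moving the boundary

**Proof of Theorem 2.3.** We now fix $L,N_0$ and let $J\to\infty$. Constants may depend on $L$ and $N_0$. Since $N_J\ge cQ^J$, we have $\ell\ge K^{-C}$. We work in the variable $y=(y',y_n)=(y_1,y'',y_n)$.

Let $u$ be the even solution for $(\Omega_1,\gamma_1)$ with current $g$, extended by (5.4). For the computation we divide $u$ by $u(0)$ and $w$ by $a$. By (3.1), $u-1=O(\rho_J^\beta)$ for $|y|<N/2$. Hence $\nabla u=o(1/K)$ in every $C^k(|y|<4K)$.

In the region $|y_1|\le K+2$, $|y''|\le4$, $|y_n|\le1/2$, the field $X=u\nabla w-w\nabla u$ therefore satisfies
$$X=u\cosh y_1\,\big[(\cos y_n,\,0,\,-\tanh y_1\sin y_n)+o(1/K)\big],\qquad X_n|_{y_n=0}=0.\tag{5.9}$$
The error is small in every fixed $C^k$. We shall displace the flow lines of $X$ very slightly near $y_1=-K$. The flow then magnifies the displacement by a factor of order $e^K$. Put
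$$\Lambda=e^{K/50},\qquad\eta=\ell^4,\qquad t^2=\eta\Lambda e^{-K}.$$
For large $J$ we have $\Lambda^{-25}\le t\le\Lambda^{-24}$.

*Step 1. An almost harmonic wave packet.* Let $y^0=(-K,0,0)$ and $\xi=2^{-1/2}(1,1,0,\dots,0)\in\mathbb R^{n-1}$. This oblique direction exists because $n\ge3$.

Let $b$ be the translate to $y^0$ of a fixed nonzero real Gevrey-2 function on $\mathbb R^{n-1}$, supported in the ball of radius $1/2$. Let $\chi$ be a Gevrey-2 cutoff supported in $B_{1/2}\subset\mathbb R^{n-1}$ and equal to $1$ near $0$. Define
$$B(y',s)=(2\pi)^{1-n}\int e^{\mathrm i\zeta\cdot y'-s|\xi+\zeta/\Lambda|}\chi(\zeta/\Lambda)\hat b(\zeta)\,d\zeta,$$
$$W_0=\Lambda^{-1}\operatorname{Re}\big(e^{\mathrm i\Theta}B(y',\Lambda y_n)\big),\qquad\Theta=\Lambda\xi\cdot y'.$$
Then $W_0$ is harmonic, and $B=be^{-s}+O(1/\Lambda)$ in every $C^k$ for $|s|\le1$.

The functions $e^{s/4}e^{-s|\xi+\zeta|}\chi(\zeta)$, $s\ge-1$, are uniformly Gevrey-2. So $B$ is the convolution of $b$ with a kernel bounded by $C\Lambda^{n-1}\exp(-s/4-c|\Lambda y'|^{1/2})$, and similar bounds hold for derivatives.

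Multiply $W_0$ by a cutoff supported in $B_1(y^0)$ and equal to $1$ on $B_{3/4}(y^0)$, and extend the product oddly in $y_1$. The resulting function $W$ satisfies
$$\Delta W=O(e^{-c\sqrt\Lambda})\quad\text{in every }C^k,\ \text{ for }y_n\ge-1/\Lambda.\tag{5.10}$$

Put $w^\sharp=w+te^KW$ and $X^\sharp=u\nabla w^\sharp-w^\sharp\nabla u$. Then $e^{-K}X^\sharp=Y+tZ$, where $Y=e^{-K}X$ and $Z=u\nabla W-W\nabla u$. Consider the surface swept out by the flow lines of $X^\sharp$ that start from $\{y_1=-K-2,\ y_n=0\}$. The next two steps show that it is a graph $y_n=h(y')$ and estimate $h$.

*Step 2. Crossing the packet.* For $|y_1+K|\le2$ and $y_n=0$ we have $Y=\frac12e^{-(y_1+K)}e_1+o(1)$. The field $\Lambda^{-6}Z$ is bounded in $C^6$ for $|y_n|\le1/\Lambda$, and the flow lines stay in $|y_n|\le Ct$. Smooth dependence on the parameter $t\Lambda^6$ shows that the surface is a graph, with
$$h=th_1+t^2h_2+O(t^3\Lambda^{18})\quad\text{in }C^2,\qquad\|h\|_{C^2}\le Ct\Lambda^6.\tag{5.11}$$

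Since $\operatorname{div}Y=0$, tangency of $Y+tZ$ to the graph is equivalent to
$$\operatorname{div}'\int_0^h(Y'+tZ')\,dy_n=tZ_n(y',0)+t\int_0^hu\,\Delta W\,dy_n.$$
Comparing powers of $t$, we obtain on $\{y_n=0\}$
$$\operatorname{div}'(h_1Y')=Z_n,\qquad\operatorname{div}'\big(h_2Y'+h_1Z'+\tfrac12h_1^2\partial_nY'\big)=h_1u\Delta W.\tag{5.12}$$

Call a function an *amplitude* if it is supported in $|y'-(y^0)'|\le1$ and bounded in every $C^k$, uniformly in $J$. Let $\mathcal A$ be an amplitude and $j\in\{1,2\}$. Since $\xi\cdot Y'\ge c$, repeated integration by parts along the flow shows that the solution of $\operatorname{div}'(fY')=e^{\mathrm ij\Theta}\mathcal A$ with zero initial data is
$$f=\Lambda^{-1}e^{\mathrm ij\Theta}\mathcal A'+O(\Lambda^{-100})\quad\text{in }C^4.\tag{5.13}$$
Here $\mathcal A'=\mathcal A/(\mathrm ij\,\xi\cdot Y')+O(1/\Lambda)$ is again an amplitude. To leading order in the amplitudes,
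$$Z_n\sim-ub\cos\Theta,\qquad Z'\sim-ub\,\xi\sin\Theta,\qquad h_1\sim-\frac{ub\sin\Theta}{\Lambda\,\xi\cdot Y'}.$$
Consequently, up to an error $O(\Lambda^{-90})$ in $C^3$,
$$h_1Z'+\tfrac12h_1^2\partial_nY'=\Lambda^{-1}\frac{u^2b^2\xi}{2\,\xi\cdot Y'}+\Lambda^{-2}\mathcal A_0+\Lambda^{-1}\operatorname{Re}(e^{2\mathrm i\Theta}\mathcal A_2),$$
with amplitudes $\mathcal A_0,\mathcal A_2$.

By (5.13), both $h_1$ and the contribution of the oscillating term to $h_2$ are $O(\Lambda^{-100})$ at $y_1=-K+2$. The first term on the right equals $\Lambda^{-1}\big(b^2e^{y_1+K}(1,1,0,\dots,0)+o(1)\big)$. Integrating the second equation of (5.12), we get at $y_1=-K+2$
$$\Lambda Y_1h_2=S(y'')+o(1)\ \text{ in }C^2,\qquad S=-\partial_2\int b^2e^{y_1+K}\,dy_1.$$
The function $S$ is independent of $J$. It is not identically zero, being a derivative of a nonzero compactly supported function.

Put $q=\cosh y_1\sin y_n$. Since $t\Lambda^{19}\to0$ and $e^Kt^2/\Lambda=\eta$, (5.11) shows that on our surface, at $y_1=-K+2$,
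$$q=\eta\,(S(y'')+o(1))\quad\text{in }C^2.\tag{5.14}$$

*Step 3. Magnification.* For $-K+2\le y_1\le0$ we have $X^\sharp=X$. By (5.9), in the coordinates $(y'',q)$ with $|q|\le1/4$, the flow lines satisfy
$$\frac{dy''}{dy_1}=o(1/K),\qquad\frac{dq}{dy_1}=q\cdot o(1/K),$$
with errors small in every $C^k$. The flow over this interval therefore preserves $\{q=0\}$ and is $o(1)$-close to the identity in $C^3$. So (5.14) persists up to $y_1=0$.

Because $u$ is even and $w^\sharp$ is odd, each flow line is symmetric about $\{y_1=0\}$. In particular it returns to $\{y_n=0\}$ at $y_1=K+2$. Lines starting with $|y''|\ge2$ miss the packets and never leave that plane. Thus $h$ is smooth and compactly supported, and
$$\|h\|_{C^2}\le C\eta,\qquad\sup|h|\ge c\eta.\tag{5.15}$$

*Step 4. The second conductor.* Obtain $\Omega_2$ from $\Omega_1$ by replacing the flat boundary near the origin with the graph of $h$. On this graph define $\gamma_2=-\partial_\nu u/u$, and elsewhere keep $\gamma_2=\gamma_1$.

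In the variable $y$, the new coefficient is $\varkappa+O(\eta)$ in $C^1$, by (5.15). Since $\varkappa\ge\ell^3$ and $\eta=\ell^4$, it is positive. It is also uniformly Lipschitz in the variable $x$. So both pairs satisfy the assumptions with fixed a-priori data. The slopes are at most $\mu_*$ if $\mu$ is small and $J$ is large.

By construction $u$ solves both problems, so $u_1=u_2$ on $\Gamma_A$. The condition $X^\sharp\cdot\nu=0$ says that $w^\sharp$ satisfies the Robin condition with coefficient $\gamma_2$ exactly. Moreover $aw^\sharp=\tilde u_1$ near $\Gamma_A$.

Since $\gamma_2\ge1/2$ on a fixed boundary patch, the Robin form of $\Omega_2$ is uniformly coercive. Hence (5.10) gives, for large $J$,
$$\|\tilde u_1-\tilde u_2\|_{L^2(\Gamma_A)}\le C\|aw^\sharp-\tilde u_2\|_{H^1(\Omega_2)}\le C\ell^{-2}e^Ke^{-c\sqrt\Lambda}\le\varepsilon:=\exp(-\Lambda^{1/3}).$$
We have $\log|\log\varepsilon|=K/150$, while (5.15) gives $d\ge c\eta\ell\ge K^{-C}$. The theorem follows. $\square$

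**Remark 5.4** (Sharpness of the double logarithm). Suppose that, outside $U_{1/8}$, the two boundaries are graphs of slope at most $1/10$ at a fixed scale. Suppose also that near each such point $x\ne0$ they are of class $C^{1,1}$ with constants $c|x|,M$. Our examples have these properties.

Rescaled Schauder estimates give $|X_i\cdot\nabla\delta_i|\le Cr^c|x|^{-C}$ in the layer defining $e_i(r)$, for $|x|\ge Cr$. We use this outside a ball $B_{r^{c'}}$, with $c'$ small, and (N) inside it. This gives $e_i(r)\le Cr^c$. As in Proposition 4.4, $V_r\subset\{k\le T_*\}$ for $r=e^{-cT_*}$.

If $d\ge Cr$, Lemma 4.2 and (3.2) on a ball of radius $cd$ yield $\exp(-Cd^{-C})\le C|\log\varepsilon|^{-c}$. In either case, for small $\varepsilon$,
$$d\le C(\log|\log\varepsilon|)^{-c}.$$
In this class the log-log rate therefore holds and, by Theorem 2.3, is optimal up to the exponent.
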